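# Stability of function classes with respect to affine clones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Couceiro and Lehtonen listed the classes of Boolean functions that are stable under left and right composition with the idempotent linear functions. We extend their theorem to every finite field. More generally, we extend it to every pair of affine clones on finite sets such that the source module has no repeated composition factor whose characteristic divides the order of the target. This is the exact range of such a description: a repeated factor forces projective geometries of all dimensions into the lattice of stable classes. We also show that the lattice is finite exactly when source and target have coprime orders, as conjectured by Fioravanti, Kompatscher and Rossi.

## 1. Introduction

Given clones $C_1$ on $A$ and $C_2$ on $B$, we study the classes of functions from $A$ to $B$ that are preserved by right composition with $C_1$ and left composition with $C_2$. They are called *$(C_1,C_2)$-stable classes*, or *clonoids*, and they form a lattice $\mathcal L_{(C_1,C_2)}$. If $A$ and $B$ are finite and $C_2$ contains a Mal'cev operation, this lattice is at most countable [1, 17], and one may ask for a list of its members.

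Couceiro and Lehtonen [4, Theorem 6.1] gave such a list when $C_1=C_2=\mathsf L_{\mathrm c}$ is the clone of idempotent linear functions on $\mathbb F_2$. Their list is unchanged if $C_1$ is replaced by the clone $\mathsf I_{\mathrm c}$ of projections. Lehtonen later determined the cardinality of the lattice for all pairs of Boolean clones [13].

Less is known on larger sets. The classes on $\mathbb F_p$ are known for the clone generated by addition (Kreinecker [11]) and for the clone of all linear functions [4, Section 4]. For modules of coprime orders, finiteness was proved for increasingly general sources by Fioravanti [7], by Mayr and Wynne [14], and by Fioravanti, Kompatscher and Rossi [8], who treat all finite vector spaces. The general coprime case is Conjecture 1 of [8]; it is restated for abelian Mal'cev algebras in [19].

We consider arbitrary *affine* clones, that is, the clones of finite abelian Mal'cev algebras. Such clones make $A$ and $B$ into modules. Every nonempty stable class is a translate of a class that is a module, and we write $\mathcal L^0(C_1,B)$ for the lattice of the latter (see Section 3). Call a composition factor of $A$ *relevant* if its order is a power of a prime dividing $|B|$.

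**Theorem 1.1.** *Let $C_1$ and $C_2$ be affine clones on finite sets $A$ and $B$.*

1. *$\mathcal L_{(C_1,C_2)}$ is finite if and only if $|A|$ and $|B|$ are coprime.*
2. *If the relevant composition factors of $A$ are pairwise nonisomorphic, then the stable classes are exactly those given by Theorem 6.2, applied to each Sylow subgroup of $B$. In particular, $\mathcal L^0(C_1,B)$ embeds in a direct power of a finite lattice.*
3. *If a relevant factor of characteristic $p$ is repeated, then both lattices contain the subspace lattice of $\mathbb F_p^r$ for every $r$. Neither embeds in a direct power of a finite lattice.*

Part 2 includes the description of the $\mathsf L_{\mathrm c}$-stable classes over every finite field (Corollary 6.3). The case of $\mathbb F_2$ is the theorem of Couceiro and Lehtonen.

Several of our tools come from elsewhere. Sorting monomials by the digit sums of their exponents is the method by which $\mathrm{GL}$- and $\mathrm{AGL}$-invariant spaces of field-valued functions were determined [2, 5, 12, 16]; see also [9]. Teichmüller lifts of monomials were used by Chandler, Sin and Xiang [3]. Here the method is adapted to idempotent substitutions, where types carry modules of coefficients, and to arbitrary affine targets. Coordinates along the diagonal appear in the coprime case in [10]. The key idea for part 1 is to combine a chain condition with Fourier duality. It is used for functor categories over a field by Djament, Touzé and Vespa [6, Section 11, in particular Lemme 11.5], and for that part we claim only its application to clonoids.

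The sections are arranged as follows.

- Section 2 fixes the terminology.
- Section 3 reduces the problem to modules closed under substitutions.
- Section 4 settles the coprime case.
- Section 5 introduces the monomials and operators used in the classification.
- Section 6 contains the classification. We prove first that the listed classes are stable, and then that the list is complete.
- Section 7 treats repeated composition factors and finishes the proof of Theorem 1.1.
- Section 8 extends the $(\mathsf I_{\mathrm c},\mathsf L_{\mathrm c})$ form of the Boolean theorem.
- Section 9 records what remains open.

## 2. Preliminaries

We write $\mathbb N=\{0,1,2,\dots\}$ and $[n]=\{1,\dots,n\}$. Rings and their homomorphisms are unital.

**Definition 2.1.** A class $K\subseteq\bigcup_{n\ge1}B^{A^n}$ is *$(C_1,C_2)$-stable* if it contains all compositions $f(g_1,\dots,g_n)$ with $f\in K$, $g_i\in C_1$, and all compositions $g(f_1,\dots,f_n)$ with $g\in C_2$, $f_i\in K$.

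**Definition 2.2.** A clone on a finite abelian group $A$ is *affine* if it contains $x-y+z$ and each of its members has the form $\sum_j s_jx_j+a$ with $s_j\in\operatorname{End}(A)$ and $a\in A$.

The next lemma is standard; see [18, Chapter 2].

**Lemma 2.3.** *For an affine clone $C$ on $A$, put*
$$S=\{s\in\operatorname{End}(A)\mid y+s(x-y)\in C\},\qquad M=\{u-\mathrm{id}\mid u\in C\text{ unary}\}.$$
*Then $S$ is a ring, $M$ is a left $S$-module of maps $x\mapsto sx+a$ with $s\in S$, and $C$ consists of the operations*
$$x_0+\sum_{j\geq1} s_j(x_j-x_0)+\mu(x_0)\qquad(s_j\in S,\ \mu\in M).$$

*Proof.* Let $f=\sum_j s_jx_j+a\in C$. Then
$$f(y,\dots,x,\dots,y)-f(y,\dots,y)+y=y+s_j(x-y),$$
so $s_j\in S$. Also $f=f(x_0,\dots,x_0)+\sum_{j\ge1} s_j(x_j-x_0)$. The other assertions follow by composing the operations $y+s(x-y)$, $x+\mu(x)$ and $x-y+z$. ∎

Throughout, $(S,M)$ denotes the pair belonging to $C_1$, and $(R,N)$ the pair belonging to $C_2$. Thus $A$ is an $S$-module and $B$ is an $R$-module. For the clone $\mathsf L_{\mathrm c}$ of all maps $\sum a_jx_j$ with $\sum a_j=1$ on a field $F$, we have $S=F$ and $M=0$.

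## 3. Stability and substitutions

Stable classes are closed under renaming arguments and under adding and deleting fictitious ones. We may therefore regard them as subsets of $\mathcal F(A,B)$, the set of $B$-valued functions of $x_0,x_1,\ldots\in A$ that depend on finitely many variables. We use the coordinates
$$x=x_0,\qquad w_j=x_j-x_0\quad(j\ge1).$$

**Definition 3.1.** A *form* is a finite sum $\sum_j s_jw_j+\mu(x)$ with $s_j\in S$ and $\mu\in M$. A *substitution* is a change of variables
$$x\mapsto x+\ell_0,\qquad w_j\mapsto\ell_j\quad(j\ge1),$$
where all $\ell_j$ are forms. We denote by $\mathcal L^0(C_1,B)$ the lattice of $R$-submodules of $\mathcal F(A,B)$ that are closed under substitutions. Its operations are sum and intersection.

By Lemma 2.3, closure under substitutions is the same as stability under right composition with $C_1$.

**Lemma 3.2.** *The nonempty $(C_1,C_2)$-stable classes are the sets $h(x)+U$, where $U\in\mathcal L^0(C_1,B)$ and $h\colon A\to B$ satisfies*
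$$h(x+w_1)-h(x)\in U,\qquad \nu(h(x))\in U\quad\text{for all }\nu\in N.\tag{3.1}$$
*The class determines $U$, and it determines $h$ modulo $U$.*

*Proof.* A nonempty stable class $K$ contains a function $h(x)$, obtained by setting all $w_j$ to $0$. Put $U=K-h$. Left stability under the idempotent members of $C_2$ says precisely that $U$ is an $R$-submodule.

For $u\in U$ and a substitution $\sigma$, we have
$$(h+u)^\sigma-h=h(x+\ell_0)-h(x)+u^\sigma.$$
So right stability means that $U$ is closed under substitutions and contains every $h(x+\ell_0)-h(x)$. It is enough to require this for $\ell_0=w_1$.

Finally, if $\nu(b)=tb+b_0$ belongs to $N$, then $\nu(h+u)=\nu(h)+tu$ with $t\in R$. Hence stability under the unary members of $C_2$ is the second condition in (3.1). By Lemma 2.3 these conditions together are also sufficient. ∎

**Remark 3.3.** The projections of $B$ onto its Sylow subgroups $B_p$ are multiplications by integers. Hence $\mathcal L^0(C_1,B)\cong\prod_p\mathcal L^0(C_1,B_p)$, and (3.1) can be checked in each component separately. It thus suffices to classify the stable classes when $B$ is a $p$-group.

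## 4. Stability for coprime orders

We use the following result.

**Theorem 4.1** (Aichinger and Mayr [1, Section 5]). *Let $G$ be a finite set and $\mathbf E$ a finite algebra with a Mal'cev term. The $(\mathsf I_{\mathrm c},\operatorname{Clo}\mathbf E)$-stable classes of functions from $G$ to $E$ satisfy the descending chain condition.*

For finite abelian groups $G$ and $E$, let $\mathcal K(G,E)$ be the lattice of sequences $U=(U_n)_{n\ge1}$ of subgroups $U_n\le E^{G^n}$ with the following property: $f\circ\Gamma\in U_{n'}$ whenever $f\in U_n$ and $\Gamma\colon G^{n'}\to G^n$ is given by an integer matrix.

**Proposition 4.2.** *If $|G|$ and $|E|$ are coprime, then $\mathcal K(G,E)$ is finite.*

*Proof.* The descending chain condition holds by Theorem 4.1. We derive the ascending one by duality.

Let $\Lambda=\mathbb Z[\zeta]$, where $\zeta$ is a primitive $|G|$-th root of unity, and put
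$$E'=\Lambda\otimes E,\qquad E''=\operatorname{Hom}(E',\mathbb Q/\mathbb Z),\qquad \hat G=\operatorname{Hom}(G,\langle\zeta\rangle).$$
Since $|G|$ acts invertibly on $E'$, each $f\colon G^n\to E'$ has a unique expansion $f(w)=\sum_{\xi\in\hat G^n}\xi(w)\hat f(\xi)$. Therefore
$$\langle f,g\rangle=\sum_{\xi\in\hat G^n}g(\xi)\bigl(\hat f(\xi)\bigr)$$
is a perfect pairing between the functions $f\colon G^n\to E'$ and the functions $g\colon\hat G^n\to E''$.

As $\xi\circ\Gamma=\Gamma^{\mathsf T}\xi$, we have $\langle f\circ\Gamma,g\rangle=\langle f,g\circ\Gamma^{\mathsf T}\rangle$. Thus $U\mapsto((\Lambda\otimes U_n)^\perp)_n$ maps $\mathcal K(G,E)$ into $\mathcal K(\hat G,E'')$ and reverses inclusions. It is injective because $\Lambda$ is free over $\mathbb Z$. Theorem 4.1, applied to $\hat G$ and $E''$, now gives the ascending chain condition in $\mathcal K(G,E)$.

Consequently each $U$ is generated by some $U_n$. If $U'$ and $U''$ are distinct lower covers of $U$, then $U'_n+U''_n=U_n\ne U'_n$, so $U'_n\ne U''_n$. Hence $U$ has finitely many lower covers, and every smaller element lies below one of them.

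If the lattice were infinite, we could choose $U$ minimal among the elements with infinitely many elements below them. One of its lower covers would have the same property, a contradiction. ∎

**Corollary 4.3.** *If $|A|$ and $|B|$ are coprime, then $\mathcal L_{(C_1,C_2)}$ is finite.*

*Proof.* Regard $f(x,w_1,\dots,w_n)$ as a function of $w_1,\dots,w_n$ with values in $B^A$. This embeds $\mathcal L^0(C_1,B)$ in $\mathcal K(A,B^A)$. There are only finitely many choices of $h$ in Lemma 3.2. ∎

## 5. Monomials and types

In this section and the next, $p^eB=0$ for a prime $p$ and some $e\ge1$. Write $A=P\oplus A'$, where $P$ is the Sylow $p$-subgroup. We assume that the composition factors of the $S$-module $P$ are pairwise nonisomorphic.

The ring $S$, the module $M$ and the variables split accordingly:
$$S=S_P\times S',\qquad M=M_P\oplus M',\qquad w_j=y_j+z_j\quad(y_j\in P,\ z_j\in A').$$
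Every substitution is a composite of two substitutions. One is a *$P$-substitution*, which involves only the $y_j$ and the $P$-component of $x$. The other is an *$A'$-substitution*, defined similarly.

**Lemma 5.1.** *The ring $S_P$ has a subring $T$ that is a product of finite fields and satisfies $P\cong T$ as $T$-modules.*

*Proof.* Suppose $pP\ne0$, and take $k\geq1$ largest with $p^kP\ne0$. Then $P/\ker p^k\cong p^kP\subseteq\ker p^k$, so a composition factor is repeated. Hence $pP=0$.

By the Wedderburn–Malcev theorem, $S_P$ has a subalgebra $\prod_i\operatorname{Mat}_{k_i}(F_i)$ that complements its radical. Over this subalgebra, $P$ is the direct sum of its composition factors. Each $F_i^{k_i}$ occurs at most once by assumption, and at least once because $P$ is faithful. Let $T$ consist of the diagonal matrices. ∎

We identify $P$ with $T$ and fix a finite field $\Bbbk$ of characteristic $p$ in which all factors of $T$ embed. Let $X$ be the set of ring homomorphisms $T\to\Bbbk$. It is a $\Bbbk$-basis of the space of additive maps $T\to\Bbbk$, and it is permuted by $\chi\mapsto\chi^p$.

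Write $\chi\to\psi$ if $\psi$ occurs in the expansion of $\chi\circ s$ in this basis for some $s\in S_P$. This relation is reflexive, and $\chi\to\psi$ implies $\chi^p\to\psi^p$.

Let $W$ be the Galois ring of characteristic $p^e$ with residue field $\Bbbk$; thus $W=\Bbbk$ if $e=1$. Let $\omega\colon\Bbbk\to W$ be the multiplicative Teichmüller section, and let $\phi$ be the automorphism of $W$ with $\phi(\omega(a))=\omega(a^p)$. Recall that $g^{p^n}=\omega(g\bmod p)$ for all $g\in W$ whenever $n\ge e$ is a multiple of $[\Bbbk:\mathbb F_p]$. Put $\hat\chi=\omega\circ\chi$.

**Definition 5.2.** A *type* is an element of $\mathbb N^X$. The unit vector at $\chi$ is written $[\chi]$, and $\phi$ acts on types additively by $\phi[\chi]=[\chi^p]$. For $\alpha\in\Delta:=\{0,\dots,p-1\}^X$ and $t\in T$, put
$$t^\alpha=\prod_{\chi\in X}\hat\chi(t)^{\alpha_\chi}\in W.$$
A *monomial* is a finite product $\mathbf m=\prod_jy_j^{\alpha_j}$ with $\alpha_j\in\Delta$. Its type is $\operatorname{tp}\mathbf m=\sum_j\alpha_j$.

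If $T=\Bbbk$ has order $q$, the functions $t^\alpha$ reduce modulo $p$ to the powers $t^a$ with $0\le a<q$, and $\alpha$ lists the base-$p$ digits of $a$. In general they reduce to products of such powers over the factors of $T$. Hence the square matrix $(t^\alpha)_{t\in T,\alpha\in\Delta}$ is invertible over $W$.

**Definition 5.3.** Put $\tilde B=W\otimes B$. Let $\mathcal E$ consist of the members of $\mathcal F(A,\tilde B)$ that depend only on $x$ and the $z_j$. Let $\mathcal V$ be the lattice of $(W\otimes R)$-submodules of $\mathcal E$ that are closed under $A'$-substitutions.

Each $f\in\mathcal F(A,\tilde B)$ is uniquely a finite sum $\sum_{\mathbf m}c_{\mathbf m}\mathbf m$ with *coefficients* $c_{\mathbf m}\in\mathcal E$. If $A$ is a $p$-group, then $\mathcal V$ is just the lattice of all submodules of the finite module $\tilde B^A$. In general $\mathcal V$ embeds in $\mathcal K(A',\tilde B^A)$, so it is finite by Proposition 4.2.

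**Definition 5.4.** Define operators $D_\alpha$ on $\mathcal E$ by
$$c(x+t,z)=\sum_{\alpha\in\Delta}t^\alpha\,(D_\alpha c)(x,z)\qquad(t\in T),$$
and write $D_\chi$ for $D_{[\chi]}$. Note that $D_0$ is the identity.

**Lemma 5.5.** *Suppose that $\beta,\gamma,\beta+\gamma\in\Delta$. Then the coefficient $\lambda$ of $y_1^\beta y_2^\gamma$ in $(y_1+y_2)^{\beta+\gamma}$ is a unit of $W$, and $D_\beta D_\gamma=\lambda D_{\beta+\gamma}$.*

*Proof.* Modulo $p$, the binomial theorem gives $\lambda\equiv\prod_\chi\binom{\beta_\chi+\gamma_\chi}{\beta_\chi}\not\equiv0$.

Expanding $c(x+y_1+y_2,z)$ in two ways yields $D_\beta D_\gamma=\sum_\alpha\lambda_\alpha D_\alpha$, where $\lambda_\alpha$ is the coefficient of $y_1^\beta y_2^\gamma$ in $(y_1+y_2)^\alpha$. Multiplying both variables by $t\in T$ shows that $\lambda_\alpha t^\alpha=\lambda_\alpha t^{\beta+\gamma}$ for all $t$. By linear independence, $\lambda_\alpha=0$ unless $\alpha=\beta+\gamma$. ∎

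## 6. Stable classes for multiplicity-free sources

**Definition 6.1.** A family $V=(V_d)_{d\in\mathbb N^X}$ of members of $\mathcal V$ is *admissible* if the following hold for all types $d$ and all $\chi,\psi\in X$.

- (A1) $V_{d+p[\chi]}\subseteq V_{d+[\chi^p]}$ and $pV_{d+[\chi^p]}\subseteq V_{d+p[\chi]}$.
- (A2) $V_{d+[\chi]}\subseteq V_{d+[\psi]}$ whenever $\chi\to\psi$.
- (A3) $D_\chi V_d\subseteq V_{d+[\chi]}$.
- (A4) $\hat\chi(\mu(x))\,V_{d+[\chi]}\subseteq V_d$ for all $\mu\in M_P$.
- (A5) $\phi V_d=V_{\phi d}$.

Let $U(V)$ be the set of all $f\in\mathcal F(A,B)$ whose coefficients satisfy $c_{\mathbf m}\in V_{\operatorname{tp}\mathbf m}$ for every $\mathbf m$.

Admissible families form a lattice under componentwise sum and intersection. Our classification is the following.

**Theorem 6.2.** *Let $B$ be a $p$-group, and suppose that the Sylow $p$-subgroup of $A$ has no repeated composition factor. Then $V\mapsto U(V)$ is an isomorphism from the lattice of admissible families onto $\mathcal L^0(C_1,B)$.*

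*The $(C_1,C_2)$-stable classes are $\emptyset$ and the classes $h(x)+U(V)$, where $V$ is admissible and $h\colon A\to B$ satisfies*
$$D_\chi h\in V_{[\chi]}\ \ (\chi\in X),\qquad h(x+z_1)-h(x)\in V_0,\qquad \nu\circ h\in V_0\ \ (\nu\in N).$$
*Two pairs $(h,V)$ and $(h',V')$ give the same class if and only if $V=V'$ and $h-h'\in V_0$.*

Once $T$ is fixed, (A2) and (A4) say which classes remain stable when the source clone is enlarged to another affine clone. For affine clones, they play the role of the right-stability part of [4, Theorem 7.1].

Over a finite field the description is simpler. Let $q=p^m$. For $0\le i<m$, let $\partial_ic$ be the coefficient of $t^{p^i}$ in $c(x+t)$. Let $\epsilon_i$ be the unit vectors of $\mathbb N^m$, with indices taken modulo $m$. The type of an ordinary reduced monomial is the sum of the base-$p$ digit vectors of its exponents.

**Corollary 6.3.** *The nonempty $\mathsf L_{\mathrm c}$-stable classes on $\mathbb F_q$ are the classes*
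$$\Bigl\{\,h(x_0)+\sum_{\mathbf m}c_{\mathbf m}(x_0)\,\mathbf m(x_1-x_0,\,x_2-x_0,\dots)\Bigm| c_{\mathbf m}\in V_{\operatorname{tp}\mathbf m}\Bigr\}.$$
*Here the $V_d$, for $d\in\mathbb N^m$, are subspaces of the space of polynomials in $\mathbb F_q[x]$ of degree less than $q$, the function $h$ is such a polynomial, and for all $d$ and $i$,*
$$V_{d+p\epsilon_i}\subseteq V_{d+\epsilon_{i+1}},\qquad \partial_iV_d\subseteq V_{d+\epsilon_i},\qquad\partial_ih\in V_{\epsilon_i}.$$
*The class determines $V$ and the coset $h+V_0$.*

**Remark 6.4.** For $q=2$ the conditions give $\partial_0V_d\subseteq V_{d+1}\subseteq V_d$ for $d\ge1$. So each such $V_d$ is $0$, $\langle1\rangle$ or $\langle1,x\rangle$.

If $V_1\ne0$, there are $1\le j\le i\le\infty$ such that $V_d=\langle1,x\rangle$ for $1\le d<j$, $V_d=\langle1\rangle$ for $j\le d\le i$, and $V_d=0$ for $d>i$. The coset $h+V_0$ is then any of the eleven nonempty affine subspaces of $\langle1,x\rangle$. This is the block of eleven classes with top $\mathsf D_i\cap\mathsf X_j$ in [4], an infinite index meaning no restriction. If $V_1=0$, we get the three nonempty classes of constants. We have thus recovered the list in [4, Theorem 6.1].

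We now prove Theorem 6.2. Lemma 6.5 and Propositions 6.6 and 6.7 do not involve (A5). They are valid with any finite $(W\otimes R)$-module in the role of $\tilde B$.

We start with the stability of the listed classes. Fix a family $V$ satisfying (A1)–(A4), and put
$$\tilde U_d=\Bigl\{\sum_{\mathbf m} c_{\mathbf m}\mathbf m\Bigm| c_{\mathbf m}\in V_{d+\operatorname{tp}\mathbf m}\Bigr\},$$
$$\mathcal M_\delta=\{g\in\mathcal F(A,W)\mid g\,\tilde U_{d+\delta}\subseteq\tilde U_d\text{ for all }d\}.$$
Each $\mathcal M_\delta$ is a $W$-module, and $1\in\mathcal M_0$. From the definition and the second half of (A1) we obtain
$$\mathcal M_\delta\,\mathcal M_{\delta'}\subseteq\mathcal M_{\delta+\delta'},\qquad p\,\mathcal M_{p[\chi]}\subseteq\mathcal M_{[\chi^p]}.\tag{6.1}$$

**Lemma 6.5.** *If $\ell=\sum_js_jy_j+\mu(x)$ with $s_j\in S_P$ and $\mu\in M_P$, then $\hat\chi(\ell)\in\mathcal M_{[\chi]}$ for all $\chi\in X$.*

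*Proof.* The product $\hat\psi(y_j)\,\mathbf m$ is a monomial. Its type arises from $\operatorname{tp}\mathbf m+[\psi]$ by finitely many carries, each replacing some $p[\rho]$ by $[\rho^p]$. By (A1) and (A2), it follows that $\hat\psi(y_j)\in\mathcal M_{[\chi]}$ whenever $\chi\to\psi$. By (A4), also $\hat\chi(\mu(x))\in\mathcal M_{[\chi]}$.

Put
$$\mathcal N_\chi=\{g\mid g^{p^n}\in\mathcal M_{[\chi^{p^n}]}\text{ for all }n\ge0\}.$$
Applying the preceding paragraph to each $\chi^{p^n}$, we see that $\mathcal N_\chi$ contains $\hat\chi(\mu(x))$ and all $W$-multiples of the $\hat\psi(y_j)$ with $\chi\to\psi$.

We claim that $\mathcal N_\chi$ is closed under sums. Let $g=\sum_kg_k$ with $g_k\in\mathcal N_\chi$. By the multinomial theorem, $g^p$ is a sum of terms $g_k^p$ and terms $p\,g_{k_1}\cdots g_{k_p}$. The former lie in $\mathcal N_{\chi^p}$. So do the latter, because (6.1) gives
$$(p\,g_{k_1}\cdots g_{k_p})^{p^n}\in p\,\mathcal M_{p[\chi^{p^n}]}\subseteq\mathcal M_{[\chi^{p^{n+1}}]}.$$
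By induction, $g^{p^n}$ is a sum of members of $\mathcal N_{\chi^{p^n}}$. It therefore lies in $\mathcal M_{[\chi^{p^n}]}$, which proves the claim.

Now $\chi(\ell)$ is the sum of $\chi(\mu(x))$ and a $\Bbbk$-linear combination of functions $\psi(y_j)$ with $\chi\to\psi$. Lifting the terms, we find $g\in\mathcal N_\chi$ that reduces to $\chi(\ell)$ modulo $p$. Let $n\ge e$ be a multiple of $[\Bbbk:\mathbb F_p]$. Then $\chi^{p^n}=\chi$ and $\hat\chi(\ell)=g^{p^n}\in\mathcal M_{[\chi]}$. ∎

**Proposition 6.6.** *The module $\tilde U_0$ is closed under substitutions.*

*Proof.* An $A'$-substitution acts only on the coefficients, and it preserves each $V_d$.

Let $\sigma$ be a $P$-substitution with $P$-valued forms $\ell_0,\ell_1,\dots$. Let $\mathbf m=\prod_jy_j^{\alpha_j}$ have type $d$, and let $c\in V_d$. Then
$$(c\,\mathbf m)^\sigma=\sum_{\alpha\in\Delta}\Bigl(\ell_0^{\alpha}\prod_j\ell_j^{\alpha_j}\Bigr)D_\alpha c.$$
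By Lemma 5.5 and (A3), $D_\alpha c\in V_{d+\alpha}\subseteq\tilde U_{d+\alpha}$. By Lemma 6.5 and (6.1), the factor in parentheses lies in $\mathcal M_{d+\alpha}$. So every summand is in $\tilde U_0$. ∎

Next we show that no class has been missed.

**Proposition 6.7.** *Let $\tilde U$ be a $(W\otimes R)$-submodule of $\mathcal F(A,\tilde B)$ that is closed under substitutions. Then $\tilde U=\tilde U_0$ for a unique family $V$ in $\mathcal V$ satisfying (A1)–(A4).*

*Proof.* For $t\in T$, the substitution $y_j\mapsto ty_j$ multiplies a monomial by $t^{\alpha_j}$. The matrix $(t^\alpha)$ is invertible. Treating one variable at a time, we conclude that each term $c_{\mathbf m}\mathbf m$ of a member of $\tilde U$ lies in $\tilde U$. Thus
$$\tilde U=\bigoplus_{\mathbf m}V(\mathbf m)\,\mathbf m,\qquad\text{where } V(\mathbf m)=\{c\in\mathcal E\mid c\,\mathbf m\in\tilde U\}\in\mathcal V.$$
We also obtain the following rule.

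$(*)$ If a substitution $y_j\mapsto\sum_ks_{jk}y_k$ turns $\mathbf m$ into a function in which $\mathbf m'$ has coefficient $\lambda\in W$, then $\lambda V(\mathbf m)\subseteq V(\mathbf m')$.

Let $\mathbf m'$ arise from $\mathbf m$ by replacing a factor $y_j^{\beta+\gamma}$ with $y_j^\beta y_k^\gamma$, where $y_k$ is a new variable. The substitution $y_j\mapsto y_j+y_k$ and Lemma 5.5 give $V(\mathbf m)\subseteq V(\mathbf m')$. The substitution $y_k\mapsto y_j$ gives the reverse inclusion.

Repeated splitting leads to a monomial in which every variable that occurs has an exponent of the form $[\chi]$. Up to renaming variables, this monomial is determined by its type. Hence $V(\mathbf m)=V_{\operatorname{tp}\mathbf m}$ depends only on the type, and every type occurs.

It remains to check the conditions. Let $\mathbf m$ have type $d$, and let $y,y'$ be variables that do not occur in $\mathbf m$.

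(A1) Identifying $y'$ with $y$ turns $\mathbf m\,\hat\chi(y)\hat\chi(y')^{p-1}$ into $\mathbf m\,\hat\chi(y)^p$, a monomial of type $d+[\chi^p]$. This gives the first inclusion. Moreover,
$$\hat\chi(y+y')^p\equiv(\hat\chi(y)+\hat\chi(y'))^p\pmod{p^2}.$$
So the coefficient of $\hat\chi(y)\hat\chi(y')^{p-1}$ on the left is $p$ times a unit, and $(*)$ gives the second inclusion.

(A2) If $\chi\to\psi$, then for some $s\in S_P$ the coefficient of $\hat\psi(y)$ in $\hat\chi(sy)$ is nonzero modulo $p$. Apply $(*)$ to $\mathbf m\,\hat\chi(y)$ and $y\mapsto sy$.

(A3) For $c\in V_d$, substitute $x\mapsto x+y$ in $c\,\mathbf m$ and extract the term $(D_\chi c)\,\mathbf m\,\hat\chi(y)$.

(A4) For $c\in V_{d+[\chi]}$, substitute $y\mapsto\mu(x)$ in $c\,\mathbf m\,\hat\chi(y)$. ∎

*Proof of Theorem 6.2.* We use Galois descent for the extension $W$ of $\mathbb Z/p^e$. For any $\mathbb Z/p^e$-module $H$, the map $U\mapsto W\otimes U$ is a bijection from the subgroups of $H$ onto the $\phi$-invariant $W$-submodules of $W\otimes H$. Its inverse is intersection with $H$.

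Take $H=\mathcal F(A,B)$. The action of $R$ and the substitutions commute with $W$ and $\phi$. So $\mathcal L^0(C_1,B)$ corresponds to the $\phi$-invariant modules among those described by Propositions 6.6 and 6.7. Since $\phi$ maps the monomials of type $d$ onto those of type $\phi d$, invariance is exactly (A5). This gives a bijection that preserves inclusion in both directions, and hence a lattice isomorphism.

Now apply Lemma 3.2 with $U=U(V)$. Suitable substitutions show that $h(x+w_1)-h(x)\in U$ if and only if both $h(x+y_1)-h(x)$ and $h(x+z_1)-h(x)$ lie in $U$. The first of these functions is $\sum_{\alpha\ne0}(D_\alpha h)\,y_1^\alpha$. By Lemma 5.5 and (A3), it lies in $U$ if and only if $D_\chi h\in V_{[\chi]}$ for all $\chi$. The remaining conditions concern members of $\mathcal E$, for which membership in $U$ means membership in $V_0$. ∎

*Proof of Corollary 6.3.* Here $S=R=T=\Bbbk=W=\mathbb F_q$, and $A'$, $M$ and $N$ are zero. Since $B$ is already a $W$-module, we apply Propositions 6.6 and 6.7 with $B$ in the role of $\tilde B$, and no descent is needed. The set $X$ consists of the maps $t\mapsto t^{p^i}$, and the operators $D_\chi$ are the $\partial_i$. Conditions (A2), (A4) and the second half of (A1) hold automatically. The condition on $h$ follows as in the preceding proof. ∎

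## 7. Sources with a repeated composition factor

Let $A$ and $B$ be arbitrary again. Let $p$ be a prime dividing $|B|$, and let $P$ be the Sylow $p$-subgroup of $A$.

**Theorem 7.1.** *If $P\ne0$, then $\mathcal L_{(C_1,C_2)}$ is infinite. If $P$ has a repeated composition factor, then for every $r\geq1$ the subspace lattice of $\mathbb F_p^r$ embeds in both $\mathcal L^0(C_1,B)$ and $\mathcal L_{(C_1,C_2)}$.*

In this section we work with the original variables $x_k$. Call a subspace $U\subseteq\mathcal F(P,\mathbb F_p)$ *invariant* if it contains the constants and is closed under all changes of variables
$$x_k\mapsto\sum_ls_{kl}x_l+a_k\qquad(s_{kl}\in S,\ a_k\in P).\tag{7.1}$$
Put $B_0=\{b\in B\mid pb=0\}$, and regard functions on $P$ as functions on $A$ through the projection. The map
$$U\mapsto B+U\otimes B_0,\tag{7.2}$$
where $B$ stands for the constant functions, is injective and preserves sums and intersections. To see this, write $U=\mathbb F_p\oplus U^*$, where $U^*$ consists of the members vanishing at the origin; the image is then $B\oplus(U^*\otimes B_0)$. The image is stable by Lemma 3.2 with $h=0$. So it is enough to construct invariant subspaces.

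Fix a composition series $0=P_0<\dots<P_l=P$. Choose set-theoretic sections $\rho_i$ of the maps $P_i\to L_i:=P_i/P_{i-1}$, and choose $\mathbb F_p$-bases of the $L_i$. Each $x\in P$ is uniquely a sum $\sum_i\rho_i(x^{(i)})$ with $x^{(i)}\in L_i$. We say that the coordinates of $x^{(i)}$ have *level* $i$.

Every member of $\mathcal F(P,\mathbb F_p)$ is a unique reduced polynomial in the coordinates of its variables. The *multidegree* of a monomial is the list $(\delta_1,\dots,\delta_l)$ of its degrees in the different levels. Order multidegrees lexicographically, and let $\mathcal F_{\le\delta}$ and $\mathcal F_{<\delta}$ be the corresponding spans of monomials.

**Lemma 7.2.** *For $\delta\ne0$, the spaces $\mathcal F_{\le\delta}$ and $\mathcal F_{<\delta}$ are invariant. On their quotient, (7.1) acts by the linear changes $x_k^{(i)}\mapsto\sum_ls_{kl}x_l^{(i)}$, with $p$-th powers of coordinates set to zero.*

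*Proof.* The components of an element in levels greater than $i$ depend only on its class modulo $P_i$. Computing modulo $P_{i-1}$, we find that the $i$-th component of $\sum_ls_{kl}x_l+a_k$ is $\sum_ls_{kl}x_l^{(i)}$ plus a function of the levels greater than $i$.

Substitute this in a monomial and expand. Consider a term that uses one of these additional functions, and let $i$ be the least level for which it does so. The degrees in levels less than $i$ are unchanged, and the degree in level $i$ drops. Reducing a $p$-th power also lowers the multidegree. The lemma follows. ∎

We need one fact about the Johnson scheme. Its modular adjacency algebras have been studied by Shimabukuro [15], and we claim no novelty for the following lemma.

Put $n=p^r-1$. For $0\le a\le n$, let $E_a$ be the matrix over $\mathbb F_p$, indexed by the $n$-subsets of $[2n]$, whose $(J,J')$-entry is $1$ if $|J\setminus J'|=a$ and $0$ otherwise.

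**Lemma 7.3.** *The matrices $\theta_i=\sum_{c=0}^{p-1}E_{cp^i}$, for $0\le i<r$, commute and satisfy $\theta_i^2=0$. Their product is the all-ones matrix.*

*Proof.* We have $E_aE_b=\sum_d\gamma_{ab}^dE_d$. Here $\gamma^d_{ab}$ counts the sets $J'$ with $|J\setminus J'|=a$ and $|J'\setminus J''|=b$, for fixed $J,J''$ with $|J\setminus J''|=d$.

To form $J'$ from $J$, remove $k_1$ elements of $J\setminus J''$ and $k_2$ elements of $J\cap J''$. Then add $k_3$ elements of $J''\setminus J$ and $k_4$ elements outside $J\cup J''$. Hence
$$\gamma_{ab}^d=\sum\binom d{k_1}\binom{n-d}{k_2}\binom d{k_3}\binom{n-d}{k_4},$$
where the sum is over the solutions of $k_1+k_2=k_3+k_4=a$ and $(d-k_1)+k_4=b$.

Corresponding base-$p$ digits of $d$ and $n-d$ add up to $p-1$. By Lucas's theorem, in a term that is nonzero modulo $p$, the digits of $k_1,k_3$ are bounded by those of $d$, and the digits of $k_2,k_4$ by those of $n-d$. The three equations therefore involve no carries and hold digit by digit. So $\gamma_{ab}^d$ is congruent to the product, over the $r$ digit positions, of the corresponding constants for $r=1$.

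Thus the algebra spanned by the $E_a$ is the $r$-th tensor power of the algebra for $r=1$, with $E_a$ corresponding to the tensor product of the matrices indexed by the digits of $a$. Under this identification, $\theta_i$ has the all-ones matrix in position $i$ and the identity elsewhere. That all-ones matrix has order $\binom{2p-2}{p-1}\equiv0\pmod p$, so its square is zero. Finally, $\prod_i\theta_i=\sum_aE_a$. ∎

*Proof of Theorem 7.1.* If $P\ne0$, the spaces $\mathcal F_{\le\delta}$ form an infinite chain. This proves the first assertion.

Suppose that two different levels have isomorphic factors, and choose their bases to correspond under an isomorphism of $S$-modules. List the coordinates of all variables in these two levels as $u_1,u_2,\dots$ and $v_1,v_2,\dots$, in corresponding order. Let $\delta$ have the entry $n=p^r-1$ in these two levels and $0$ elsewhere.

By Lemma 7.2, $\mathcal G=\mathcal F_{\le\delta}/\mathcal F_{<\delta}$ is the part of bidegree $(n,n)$ of
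$$\mathbb F_p[u_1,u_2,\dots,v_1,v_2,\dots]/(u_k^p,\,v_k^p\mid k\ge1).$$
Each change (7.1) acts on the $u_k$ and on the $v_k$ by the same linear map.

Let $\xi,\eta$ be indeterminates. For $g\in\mathcal G$, let $\tilde E_ag$ be the coefficient of $(\xi\eta)^a$ in $g(u+\xi v,\,v+\eta u)$. This is well defined because $p$-th powers of linear forms vanish. The operator $\tilde E_a$ preserves the bidegree and commutes with all changes (7.1). It acts as $E_a$ on the span of the monomials
$$m_J=\prod_{k\in J}u_k\prod_{k\in[2n]\setminus J}v_k\qquad(J\subseteq[2n],\ |J|=n).$$

Put $\tilde\theta_i=\sum_{c=0}^{p-1}\tilde E_{cp^i}$, and consider the equivariant map
$$\Theta=(\tilde\theta_0,\dots,\tilde\theta_{r-1})\colon\mathcal G\to\mathcal G^r=\mathcal G\otimes\mathbb F_p^r.$$
By Lemma 7.3, $\Theta$ sends $\bigl(\prod_{k\ne i}\tilde\theta_k\bigr)m_{[n]}$ to the tuple with $\sum_Jm_J$ in position $i$ and $0$ elsewhere.

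Let $Q\ne0$ be the smallest subspace of $\mathcal G$ that contains $\sum_Jm_J$ and is closed under (7.1). Then the image of $\Theta$ contains $Q\otimes\mathbb F_p^r$. Consequently, on subspaces $Z\le\mathbb F_p^r$, the map $Z\mapsto\Theta^{-1}(Q\otimes Z)$ is injective and preserves sums and intersections. The preimages of these spaces in $\mathcal F_{\le\delta}$ are invariant, and (7.2) completes the proof. ∎

*Proof of Theorem 1.1.* Part 1 follows from Corollary 4.3 and Theorem 7.1. Part 2 follows from Remark 3.3 and Theorem 6.2, since each lattice $\mathcal V$ is finite.

For part 3, use Theorem 7.1. The subspace lattice of $\mathbb F_p^r$ is simple. If it embeds in a direct power of a finite lattice, it therefore embeds in that finite lattice, which is impossible for large $r$. ∎

## 8. $(\mathsf I_{\mathrm c},C_2)$-stable classes

On $\mathbb F_2$, the $\mathsf L_{\mathrm c}$-stable classes are the same as the $(\mathsf I_{\mathrm c},\mathsf L_{\mathrm c})$-stable ones. This second form of the Boolean theorem also extends to all affine targets, and again we can say exactly where it stops.

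For $A=\{0,1\}$, put $x=x_0$ and $y_j=x_j\oplus x_0\in\{0,1\}\subseteq\mathbb Z$. Write $y_I=\prod_{j\in I}y_j$ and $(\tau c)(x)=c(x\oplus1)$. Every member of $\mathcal F(A,B)$ is uniquely a sum $\sum_Ic_I(x)y_I$.

**Theorem 8.1.** *Let $A$ be a finite set, and let $C_2$ be an affine clone on $B\ne0$.*

1. *If $A=\{0,1\}$, the nonempty $(\mathsf I_{\mathrm c},C_2)$-stable classes are the classes $\{h+\sum_Ic_Iy_I\mid c_I\in V_{|I|}\}$, where $h\in B^A$ and $V_0,V_1,\dots$ are $R$-submodules of $B^A$ such that*
$$V_{d+1}\subseteq V_d\ \ (d\ge1),\qquad(\tau-(-1)^d)V_d\subseteq V_{d+1}\ \ (d\ge0),$$
$$(\tau-1)h\in V_1,\qquad\nu\circ h\in V_0\ \ (\nu\in N).$$
2. *If $|A|\ge3$ and $p$ divides $|B|$, then $\mathcal L_{(\mathsf I_{\mathrm c},C_2)}$ contains the subspace lattice of $\mathbb F_p^r$ for every $r$.*

*Proof.* (1) As in Lemma 3.2, the classes are the sets $h+U$, where $U$ is an $R$-submodule closed under all maps of variables, and $U$ contains $h(x_1)-h(x_0)=y_1(\tau-1)h$ and every $\nu\circ h$.

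Let $U$ be such a submodule. The map $x_j\mapsto x_0$ sets $y_j$ to $0$, so $U$ contains each term of each of its members. By renaming, $V_d=\{c\mid cy_I\in U\}$ depends only on $d=|I|$. Identifying two variables gives $V_{d+1}\subseteq V_d$ for $d\ge1$. Replacing $x_0$ by a new variable $x_k$ turns $cy_I$ into
$$(1-y_k)\,c\,y_I+y_k\,(\tau c)\prod_{j\in I}(1-y_j).\tag{8.1}$$
The coefficient of $y_ky_I$ here is $(-1)^d\tau c-c$, which gives the second inclusion.

Conversely, assume the two inclusions, and let $U$ be the module they describe. By the first inclusion, $U$ is closed under the maps of variables that fix $x_0$. Let $c\in V_d$. Apart from $cy_I$ and the term in $y_ky_I$, the terms of (8.1) have degree between $1$ and $d$ and coefficient $\pm\tau c$. For $d\geq1$ we have $\tau c\in V_d$, so (8.1) lies in $U$. Every map of variables is such a replacement followed by a map fixing $x_0$, so $U$ is closed under all of them.

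(2) Let $u,v\colon A\to\mathbb F_p$ be the indicator functions of two distinct points. Since $|A|\geq3$, the functions $1,u,v$ are linearly independent. For $k\in[r]$, put
$$g_k=\sum_{J\subseteq[r],\,|J|=k}\ \prod_{i\in J}u(x_i)\prod_{i\in[r]\setminus J}v(x_i).$$
Let $\mathcal J$ be the span of the functions that depend on fewer than $r$ variables. The $g_k$ are symmetric, and identifying two of their arguments gives a member of $\mathcal J$. The functions $g_k(x_{i_1},\dots,x_{i_r})$ with $i_1<\dots<i_r$ are linearly independent modulo $\mathcal J$.

For a subspace $Z$ of the span of $g_1,\dots,g_r$, let $U_Z$ be spanned by $\mathcal J$ and all $g(x_{i_1},\dots,x_{i_r})$ with $g\in Z$. Then $U_Z$ is closed under maps of variables, and $Z\mapsto U_Z$ is a lattice embedding. Compose it with the map (7.2). ∎

## 9. Final remarks and perspectives

For affine clones, Theorem 1.1 answers the question, raised at the end of [4], of which pairs have finitely many stable classes. It also determines when $\mathcal L^0(C_1,B)$ can be represented by families of elements of one finite lattice, with componentwise operations. Already the sources $\mathbb Z_{p^2}$ and $\mathbb Z_p^2$, as abelian groups and with target $\mathbb Z_p$, admit no such representation. We give no list of the classes in those cases.

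Two questions remain. First, when $A'\ne0$, Theorem 6.2 uses the finite lattice $\mathcal V$ as an ingredient. Proposition 4.2 proves that it is finite, but gives no bound on the arity needed to generate its members. For vector spaces such bounds are in [8], and it would be useful to have them in general.

Second, the source clone need not be affine. *For which clones $C_1$ on a finite set are there only finitely many stable classes with the group $\mathbb Z_p$ as target?*
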